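\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\kbar}{\overline{k}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title[Unirationality of Fano schemes on intersections of quadrics]{Unirationality of Fano schemes of linear spaces on intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

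\begin{document}

\begin{abstract}
Let $X\subset\P^N$ be a general intersection of $c\geq 3$ quadrics in characteristic $0$. The scheme $F_r(X)$ of $r$-planes on $X$ is a Fano variety when $N\geq c(r+2)$. We prove that it is unirational when $N\geq c(r+2)+\binom{c-1}{2}$. The difference between the two bounds does not depend on $r$. The parametrization is by chains of $r$-planes, each link of which is a point on a hyperbolic reduction of $c-1$ of the quadrics.

For three quadrics, this decides the unirationality of $F_r(X)$ for every $N$ except $N=3r+6$. In that case we prove that rational points are potentially dense. We also obtain unirationality over local fields, under hypotheses on rational linear spaces, and over function fields of complex curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, and let $X\subset \P^N$ be a complete intersection of $c$ quadrics over $k$. The Fano schemes $F_r(X)$, which parametrize the $r$-planes on $X$, have been studied in detail for $c=2$ \cite{Reid,DR,JS} and $c=3$ \cite{HT}, and as part of the general theory of linear spaces on complete intersections \cite{BVV,DM}. This paper concerns their unirationality. Our main tool is the hyperbolic reduction of $c-1$ of the quadrics along a moving $r$-plane.

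A variety over $k$ is \defi{$k$-unirational} if it is dominated by a projective space over $k$. For general $X$, the canonical bundle of $F_r(X)$ is $\O(-m)$ in the Pl\"ucker embedding, where
\[
m=N+1-c(r+2).
\]
We call $m$ the \defi{index}. If $m\leq 0$, then no component of $F_r(X)$ is uniruled. If $m\geq 1$, then $F_r(X)$ is a Fano variety, and the problem is to decide whether it is unirational. Our main result does this outside a range of indices that does not grow with $r$:

\begin{thm}\label{thm:main}
Over an algebraically closed field of characteristic $0$, fix $c\geq 3$ and $r\geq 0$, and let $X$ be a general intersection of $c$ quadrics in $\P^N$. If
\[
N\geq c(r+2)+\binom{c-1}{2},
\]
that is, if $m>\binom{c-1}{2}$, then $F_r(X)$ is unirational.
\end{thm}

The coefficient of $r$ in this bound is optimal. The varieties in Theorem~\ref{thm:main} have Picard rank $1$, and for fixed $c$ and $m$ their dimension grows quadratically with $r$. When $m\leq r+1$, they are not covered by lines (Remark~\ref{rem:lines}).

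Debarre and Manivel proved that the Fano schemes of a general complete intersection are unirational for $N$ large \cite[Th\'eor\`eme 7.2]{DM}, as had been conjectured in \cite{BVV}. They reduce the problem to a unirationality criterion for complete intersections, and they point out that the resulting explicit bounds are very far from the Fano range. For $c=2$, Ji and Suzuki proved that $F_r(X)$ is rational throughout the Fano range \cite[Theorem 1.1]{JS}, by identifying it birationally with a symmetric power of a hyperbolic reduction of the pencil. Note that the bound of Theorem~\ref{thm:main} becomes exactly the Fano bound at $c=2$. For $c\geq 3$, we know of no earlier unirationality result for bounded index and unbounded $r$.\footnote{The preprint \cite{Mag} announces that all rationally connected varieties in characteristic $0$ are unirational. To our knowledge this claim has not been confirmed, and we do not use it.}

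Theorem~\ref{thm:main} follows from a statement over non-closed fields, for which we need a definition. Write $X=\{f_1=\dots=f_c=0\}$. Let $G$ be the variety of triples $(\ell,\ell',\Pi)$, where $\Pi$ is an $(r+1)$-plane on which $f_1,\dots,f_{c-1}$ vanish, and $\ell,\ell'\subset\Pi$ are $r$-planes such that $f_c|_\Pi$ is a scalar multiple of the product of their equations. The general fiber of either projection $G\to F_r(X)$ is birational to an $m$-dimensional intersection of $c-1$ quadrics (Section~\ref{sec:construction}). We prove:

\begin{thm}\label{thm:transfer}
Over a field $k$ of characteristic $0$, fix $c\geq 3$ and $r\geq 0$, and let $X$ be a general intersection of $c$ quadrics in $\P^N$ with $m\geq 1$. Assume that the generic pointed intersection of $c-1$ quadrics of dimension $m$ is unirational over its field of definition; this holds if $m>\binom{c-1}{2}$. Then there is a dense open subset $U^0\subset G$ with the following property. For every field $K\supset k$ with $U^0(K)\neq\emptyset$, the varieties $F_r(X)_K$ and $G_K$ are $K$-unirational.
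\end{thm}

The generic pointed intersection is defined in Section~\ref{sec:pointed}. The hypothesis on it does not involve $r$, and this is the source of the uniformity in Theorem~\ref{thm:main}.

The proof has two parts. First, a move from $\ell$ to $\ell'$ can be reversed, so the variety of moves from $\ell'$ comes with a rational point. Hence the chains of moves with a given beginning form a unirational variety. Second, we show that the endpoints of these chains are dense in $F_r(X)$. The obstruction to this is a rational function that is unchanged by all moves, and we exclude such functions using the Picard rank.

Passing from an $r$-plane to a residual one inside an $(r+1)$-plane is the construction behind Voisin's self-correspondences of Calabi--Yau Fano schemes \cite{Voisin}. Generating a variety by chains of subvarieties goes back to Campana and Koll\'ar--Miyaoka--Mori; see \cite[Section IV.4]{Kollar}. The iteration of pointed families is also a familiar way to prove unirationality in low dimension; see \cite{Massarenti} for recent examples.

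In Section~\ref{sec:fields}, we apply Theorem~\ref{thm:transfer} over local fields and over function fields of complex curves.

\subsection{Intersections of three quadrics}
For $c=3$, only one value of the index escapes Theorem~\ref{thm:main}. For that value the fibers of $G\to F_r(X)$ are curves of genus $1$, and the chains still produce many rational points:

\begin{thm}\label{thm:three}
Over a field $k$ of characteristic $0$, fix $r\geq 0$, and let $X$ be a general intersection of three quadrics in $\P^N$.
\begin{enumerate}
\item\label{item:three-unirational} If $N\geq 3r+7$, then $F_r(X)$ is unirational over a finite extension of $k$.
\item\label{item:three-density} If $k$ is a number field and $N\geq 3r+6$, that is, throughout the Fano range, then $F_r(X)(K)$ is Zariski dense for some finite extension $K/k$.
\end{enumerate}
\end{thm}

For instance, the variety of planes studied by Hassett and Tschinkel \cite{HT} is Fano for $N\geq 12$, and it is unirational for $N\geq 13$. We do not decide whether $F_r(X)$ is unirational when $1\leq m\leq\binom{c-1}{2}$. For three quadrics, this is the single case $N=3r+6$.

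\subsection{Outline}
Section~\ref{sec:preliminaries} collects results on Fano schemes, hyperbolic reductions, and pointed intersections of quadrics, together with a lemma on vector fields. In Section~\ref{sec:chains}, we construct $G$, study chains of $r$-planes, and prove Theorems~\ref{thm:main} and~\ref{thm:transfer}. Section~\ref{sec:index-one} treats the index one case and completes the proof of Theorem~\ref{thm:three}.

\subsection*{Notation}
All fields have characteristic $0$. We write $\P^N=\P(V)$ for the space of lines in $V$, and $\widehat\ell\subset V$ for the cone over a linear subspace $\ell\subset\P^N$. Let $\mathcal A=(\Sym^2V^\vee)^c$ be the affine space over $\Q$ of $c$-tuples of quadratic forms. We say that $X$ is \defi{general} if $f=(f_1,\dots,f_c)$ is a $k$-point of a certain dense open subscheme of $\mathcal A$ that depends only on $c$, $N$ and $r$.

If $Z$ is a variety over $k$ and $\Omega\supset k$ is a field, an irreducible subvariety of $Z_\Omega$ \defi{dominates} $Z$ if its generic point maps to the generic point of $Z$.

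\section{Preliminaries}\label{sec:preliminaries}

\subsection{Fano schemes of $r$-planes on a general intersection of quadrics}
The expected dimension of $F_r(X)$ is
\[
\delta=(r+1)(N-r)-c\binom{r+2}{2}.
\]
Put $\delta_-=\min\{\delta,N-2r-c\}$.

\begin{thm}[{\cite[Th\'eor\`eme 2.1, Remarques 3.2, Corollaire 3.5]{DM}}]\label{thm:DM}
Let $X$ be a general intersection of $c$ quadrics in $\P^N$. The following hold.
\begin{enumerate}
\item If $\delta_-<0$, then $F_r(X)$ is empty. If $\delta_-\geq 0$, then it is non-empty and smooth of dimension $\delta$, with canonical bundle $\O(-m)$.
\item If $\delta_->0$, then $F_r(X)$ is geometrically connected.
\item If $\delta_-\geq 3$, then $F_r(X)$ has geometric Picard rank $1$.
\end{enumerate}
\end{thm}

The last statement is proved in \cite{DM} over $\C$, and it extends to characteristic $0$ by the Lefschetz principle. If $c\geq 3$ and $m\geq 1$, then
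\[
N-2r-c=m-1+c+(c-2)r\geq 3,\qquad \delta\geq (r+1)\left(\tfrac r2+3\right)\geq 3.
\]
So in this case every non-zero effective divisor on $F_r(X)_{\kbar}$ is ample.

\subsection{Hyperbolic reductions of systems of quadrics}
Let $g_1,\dots,g_b$ be quadratic forms on $V$, with polar bilinear forms $\beta_1,\dots,\beta_b$. Let $\ell$ be an $r$-plane on which all $g_i$ vanish. Define
\[
\widehat\ell^{\,\perp}=\Ker\left(V\to(\widehat\ell^{\,\vee})^{\oplus b},\quad v\mapsto(\beta_i(v,\cdot))_i\right).
\]
We say that $\ell$ is \defi{regular} if the map in this formula is surjective. The space $\widehat\ell^{\,\perp}$ contains $\widehat\ell$, and the forms $g_i$ descend to the quotient.

\begin{defn}
The \defi{hyperbolic reduction} of $(g_1,\dots,g_b)$ along $\ell$ is the scheme
\[
Y_\ell=\{g_1=\dots=g_b=0\}\subset\P(\widehat\ell^{\,\perp}/\widehat\ell).
\]
\end{defn}

For $b=1$, this is the usual hyperbolic reduction of a quadric. Its interpretation as a scheme of $(r+1)$-planes, which we now extend to systems, is used for the members of a pencil in \cite[Lemma 3.1]{JS}.

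\begin{lem}\label{lem:reduction}
The following statements hold.
\begin{enumerate}
\item\label{item:red-dim} $\dim \widehat\ell^{\,\perp}/\widehat\ell\geq N+1-(b+1)(r+1)$, with equality if $\ell$ is regular.
\item\label{item:red-planes} $Y_\ell$ is the scheme of $(r+1)$-planes $\Pi\supset\ell$ on which all $g_i$ vanish.
\item\label{item:red-tangent} The tangent space to $Y_\ell$ at $\Pi$ is isomorphic to $\widehat\Pi^\perp/\widehat\Pi$.
\item\label{item:red-regular} If some $\Pi\in Y_\ell$ is regular, then $\ell$ is regular.
\end{enumerate}
\end{lem}
\begin{proof}
Parts \eqref{item:red-dim} and \eqref{item:red-regular} follow from the definitions. For $u\in\widehat\ell$, we have $g_i(u+tv)=t\beta_i(u,v)+t^2g_i(v)$, which gives \eqref{item:red-planes}. If $\widehat\Pi=\widehat\ell\oplus\langle v\rangle$, then $v+\epsilon v'$ satisfies the equations modulo $\epsilon^2$ exactly when $\beta_i(v',\widehat\ell)=0$ and $\beta_i(v',v)=0$ for all $i$. This gives \eqref{item:red-tangent}.
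\end{proof}

\subsection{Pointed intersections of quadrics}\label{sec:pointed}
Fix $b\geq 1$ and $s\geq b+2$. Let $\mathcal P_{b,s}$ be the affine space over $\Q$ of $b$-tuples of quadratic forms in $s$ variables that vanish at $(1,0,\dots,0)$. The \defi{generic pointed intersection} of $b$ quadrics of dimension $s-1-b$ is the subscheme of $\P^{s-1}$ defined by the generic point of $\mathcal P_{b,s}$. Its field of definition is $\Q(\mathcal P_{b,s})$.

By Bertini's theorem and spreading out, we may fix a dense open subscheme $\mathcal P^0_{b,s}\subset\mathcal P_{b,s}$ such that, for every field $K$ and every $K$-point of $\mathcal P^0_{b,s}$, the corresponding subscheme of $\P^{s-1}_K$ has the following properties.
\begin{enumerate}
\item[(a)] It is a smooth complete intersection of dimension $s-1-b$, and hence geometrically integral.
\item[(b)] It is $K$-unirational, provided that the generic pointed intersection is unirational over $\Q(\mathcal P_{b,s})$.
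\end{enumerate}

Suppose that we are given an $s$-dimensional $K$-vector space, a line in it, and $b$ quadratic forms vanishing on this line. We call these data \defi{good} if they define a $K$-point of $\mathcal P^0_{b,s}$ in some basis whose first vector spans the line. \emph{In a family, the good fibers form an open subset of the base.} Indeed, a basis of one fiber extends to a local frame whose first vector generates the line subbundle, and this frame defines a morphism to $\mathcal P_{b,s}$.

The next lemma iterates the tangent construction, which is classical for $b=2$; compare \cite[Section 2]{CTSSD}.

\begin{lem}\label{lem:pointed}
If $s\geq\binom{b+1}{2}+2$, then the generic pointed intersection $Y$ of $b$ quadrics in $\P^{s-1}$ is unirational over $K=\Q(\mathcal P_{b,s})$.
\end{lem}
\begin{proof}
We use induction on $b$. If $b=1$, then $Y$ is a smooth quadric of positive dimension with a $K$-point, so it is rational. Assume $b\geq 2$. The hypothesis gives
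\[
s-b\geq\binom b2+2,\qquad s-1-b\geq b.
\]
Write the equations of $Y$ as $x_0\lambda_i(y)+h_i(y)$, where $y=(y_1,\dots,y_{s-1})$, the $\lambda_i$ are linear, and the $h_i$ are quadratic. Consider the morphism
\[
\pi=(\lambda_i/\lambda_b)_{i<b}\colon Y\cap\{\lambda_b\neq 0\}\to\A^{b-1}.
\]
Eliminating $x_0=-h_b/\lambda_b$ identifies the fiber $\pi^{-1}(a)$ with $Z_a\cap\{\lambda_b\neq 0\}$, where
\[
Z_a=\{\lambda_i-a_i\lambda_b=0,\ h_i-a_ih_b=0\ \text{ for } i<b\}\subset\P^{s-2}.
\]
Thus $Z_a$ is cut out by $b-1$ quadrics in a linear subspace $\P^{s-b-1}$.

Let $T=\{\lambda_1=\dots=\lambda_b=0\}$, a vector space of dimension $s-1-b\geq b$. The rational map
\[
\alpha=(h_i/h_b)_{i<b}\colon T\dashrightarrow\A^{b-1}
\]
is dominant, because this is an open condition that holds when the $h_i|_T$ are squares of independent linear forms. By construction, $[v]\in Z_{\alpha(v)}$ whenever $v\in T$ and $h_b(v)\neq 0$.

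We claim that $(Z_{\alpha(v)},[v])$ is good when $v$ is the generic point of $T$. Consider the triples $(\lambda,h,v)$ such that the $\lambda_i$ are independent, $\lambda(v)=0$, and $h_b(v)\neq 0$. They form an irreducible variety over $\Q$ with function field $K(T)$, so it suffices to find one good triple. Take $\lambda_i=y_i$ and $v=(0,\dots,0,1)$, with $h_b(v)=1$ and $h_i(v)=0$ for $i<b$. Then $\alpha(v)=0$, and the equations of $Z_0$ are the restrictions of $h_1,\dots,h_{b-1}$ to $\{y_1=\dots=y_{b-1}=0\}$. These are arbitrary quadratic forms vanishing at $v$, so they can be chosen to be good.

For $v$ generic, the induction hypothesis now shows that $Z_{\alpha(v)}$ is $K(T)$-unirational. A smooth complete intersection of quadrics of positive dimension lies in no hyperplane, so $\lambda_b$ does not vanish identically on $Z_{\alpha(v)}$. Hence $\pi$ is dominant, and its generic fiber becomes unirational over the extension $K(T)$ of $K(\A^{b-1})$. Since $K(T)$ is purely transcendental over $K$, the variety $Y$ is $K$-unirational.
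\end{proof}

\subsection{Subvarieties tangent to vector fields}
We will use the following form of a standard lemma of differential algebra; compare \cite[Lemma 1.29]{vdPS}.

\begin{lem}\label{lem:derivations}
Let $k\subset\Omega$ be algebraically closed fields, and let $Z$ be an irreducible variety over $k$. Let $\mathcal D$ be a set of $k$-derivations of $k(Z)$ whose common kernel is $k$. Let $W\subset Z_\Omega$ be an irreducible subvariety that dominates $Z$. If each $D\in\mathcal D$, viewed as a rational vector field, is tangent to $W$ at its general point, then $W$ is dense in $Z_\Omega$.
\end{lem}
\begin{proof}
The generic point of $W$ corresponds to a prime ideal $\mathfrak p\subset k(Z)\otimes_k\Omega$. By tangency, $\mathfrak p$ is stable under $D\otimes 1$ for all $D\in\mathcal D$. Suppose that $\mathfrak p\neq 0$, and choose a non-zero element $\sum_{i=1}^nh_i\otimes\omega_i\in\mathfrak p$ with $n$ minimal. The $\omega_i$ are then linearly independent over $k$, and we may assume $h_1=1$. The element $\sum_{i=2}^nDh_i\otimes\omega_i$ lies in $\mathfrak p$ and is shorter, so $Dh_i=0$ for all $i$ and $D$. Hence all $h_i$ lie in $k$, and $\mathfrak p$ contains a non-zero element of $\Omega$. This is a contradiction.
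\end{proof}

\section{Chains of linear spaces and hyperbolic reductions}\label{sec:chains}

Throughout this section, $c\geq 3$, $r\geq 0$, $m\geq 1$, and $X=\{f_1=\dots=f_c=0\}\subset\P^N$ is general over a field $k$. We write $F=F_r(X)$ and
\[
s=N+1-c(r+1)=m+c.
\]
Regularity and hyperbolic reduction always refer to the subsystem $(f_1,\dots,f_{c-1})$. By Lemma~\ref{lem:reduction}, the reduction $Y_\ell$ along a regular $r$-plane $\ell$ is cut out by $c-1$ quadrics in $\P^{s-1}$.

\subsection{Construction of $G$ and its properties}\label{sec:construction}
Let $\mathbb F$ be the variety of triples $(\ell,\ell',\Pi)$, where $\Pi\subset\P^N$ is an $(r+1)$-plane and $\ell,\ell'$ are hyperplanes of $\Pi$. It is a $\P^{r+1}\times\P^{r+1}$-bundle over a Grassmannian. For such a triple, let $y$ and $z$ be linear forms on $\Pi$ defining $\ell$ and $\ell'$. Define
\[
\mathcal G=\left\{(f,\ell,\ell',\Pi)\in\mathcal A\times\mathbb F\ \middle|\ f_1|_\Pi=\dots=f_{c-1}|_\Pi=0,\ f_c|_\Pi\in\langle yz\rangle\right\}.
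\]
This is a vector subbundle of $\mathcal A\times\mathbb F\to\mathbb F$ of corank $c\binom{r+3}{2}-1$. So $\mathcal G$ is smooth and geometrically irreducible, and
\begin{equation}\label{eq:dimension}
\dim\mathcal G-\dim\mathcal A=(r+2)(N-r-1)+2(r+1)-c\binom{r+3}{2}+1=\delta+m.
\end{equation}

Let $G$ be the fiber of $\mathcal G$ over the point $f$ defining $X$. It has two projections and an involution:
\[
p(\ell,\ell',\Pi)=\ell\in F,\qquad p'(\ell,\ell',\Pi)=\ell'\in F,\qquad \sigma(\ell,\ell',\Pi)=(\ell',\ell,\Pi).
\]
Thus $p'=p\circ\sigma$. Let $\mathcal E\subset\mathcal G$ be the locus where $f_c|_\Pi=0$, and let $\mathcal B\subset\mathcal G$ be the locus where $\Pi$ is not regular. Denote their intersections with $G$ by $E$ and $B$. Both are closed and $\sigma$-stable.

\begin{lem}\label{lem:G}
$G$ has the following properties.
\begin{enumerate}
\item\label{item:G-smooth} $G$ is smooth and projective of pure dimension $\delta+m$, and $p$ is surjective.
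\item\label{item:G-codim} $B$ has codimension at least $2$, and $E$ has codimension at least $1$. Every irreducible component $E_0$ of $E_{\kbar}$ satisfies $p(E_0)=p'(E_0)$.
\item\label{item:G-fiber} For $\ell\in F(K)$, the map $(\ell,\ell',\Pi)\mapsto\Pi$ is an open immersion of $p^{-1}(\ell)\setminus E$ into $Y_\ell$.
\item\label{item:G-submersion} On $G\setminus(E\cup B)$, the morphisms $p$ and $p'$ are smooth of relative dimension $m$.
\item\label{item:G-good} There is a dense $\sigma$-stable open subset $U\subset G\setminus(E\cup B)$ such that, for every field $K\supset k$ and every $(\ell,\ell',\Pi)\in U(K)$, we have $\ell\neq\ell'$ and the pointed intersection $(Y_\ell,\Pi)$ is good.
\item\label{item:G-irreducible} The non-empty fibers of $p|_U$ and $p'|_U$ are geometrically integral, and so is $G$.
\end{enumerate}
\end{lem}
\begin{proof}
We use repeatedly that a closed subset of codimension $e$ in $\mathcal G$ meets the general fiber of $\mathcal G\to\mathcal A$ in dimension at most $\delta+m-e$.

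\eqref{item:G-smooth}: The first statement follows from generic smoothness and \eqref{eq:dimension}. Let $\ell\in F(\kbar)$. Since $s>c-1$, Lemma~\ref{lem:reduction}\eqref{item:red-dim} shows that $Y_\ell$ contains a $\kbar$-point $\Pi$. The form $f_c|_\Pi$ vanishes on $\ell$, so it is divisible by $y$. Hence $(\ell,\ell',\Pi)\in G$ for some $\ell'$.

\eqref{item:G-codim}: The equations of $\mathcal G$ only constrain the restrictions $f_i|_\Pi$. So on each fiber of $\mathcal G\to\mathbb F$, sending $f$ to the map $V/\widehat\Pi\to(\widehat\Pi^\vee)^{\oplus(c-1)}$ defines a linear surjection onto the space of all such maps. The source has dimension $N-r-1$, and the target has dimension $(c-1)(r+2)=N-r-1-m$. Therefore $\mathcal B$ has codimension $m+1\geq 2$. The locus $\mathcal E$ is a subbundle of corank $1$. Finally, $E$ is a $\P^{r+1}\times\P^{r+1}$-bundle over $F_{r+1}(X)$, and $\sigma$ preserves its fibers. So $\sigma(E_0)=E_0$, and $p'(E_0)=p(E_0)$.

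\eqref{item:G-fiber}: By Lemma~\ref{lem:reduction}\eqref{item:red-planes}, forgetting $\ell'$ defines a morphism $p^{-1}(\ell)\to Y_\ell$. Over the open subscheme of $Y_\ell$ where $f_c|_\Pi\neq 0$, it has an inverse, given by taking $\ell'$ to be the zero locus of the linear form $(f_c|_\Pi)/y$.

\eqref{item:G-submersion}: At a point of $G\setminus(E\cup B)$, part \eqref{item:G-fiber} and Lemma~\ref{lem:reduction}\eqref{item:red-tangent} give $\Ker dp\cong\widehat\Pi^\perp/\widehat\Pi$. This space has dimension $m$ because $\Pi$ is regular. Since $G$ and $F$ are smooth of dimensions $\delta+m$ and $\delta$, the differential $dp$ is surjective. The statement for $p'$ follows by applying $\sigma$.

\eqref{item:G-good}: On $\mathcal G\setminus\mathcal B$, the plane $\ell$ is regular by Lemma~\ref{lem:reduction}\eqref{item:red-regular}. So the spaces $\widehat\ell^{\,\perp}/\widehat\ell$ form a vector bundle of rank $s$, with the line subbundle $\widehat\Pi/\widehat\ell$. The good points therefore form an open subset of $\mathcal G\setminus\mathcal B$.

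To see that this subset is non-empty, write $V=L\oplus L'\oplus M$, where $L$ has coordinates $x_0,\dots,x_r$, where $L'$ has coordinates $x'_{ij}$ for $1\leq i\leq c-1$ and $0\leq j\leq r$, and where $\dim M=s$. Choose good forms $g_1,\dots,g_{c-1}$ on $M$ with marked point $[v]$, and put
\[
f_i=\sum_{j=0}^rx_jx'_{ij}+g_i\quad(i<c),\qquad \widehat\ell=L,\qquad\widehat\Pi=L\oplus\langle v\rangle.
\]
Choose any $\ell'\subset\Pi$, and any $f_c$ with $f_c|_\Pi=yz$. Then $\widehat\ell^{\,\perp}=L\oplus M$, and the reduction along $\ell$ is given by the $g_i$. The plane $\Pi$ is regular because the differentials of the $g_i$ at $v$ are independent. So this point is good.

Remove $\mathcal E$ and the locus $\{\ell=\ell'\}$ from the set of good points, and intersect the result with its image under $\sigma$. We obtain a dense open subset of $\mathcal G$. Its intersection $U$ with the general fiber $G$ is dense in $G$.

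\eqref{item:G-irreducible}: By \eqref{item:G-fiber} and \eqref{item:G-good}, each non-empty fiber of $p|_U$ is open in a geometrically integral scheme $Y_\ell$. Since $p|_U$ is smooth and $F$ is geometrically integral, $U$ is geometrically integral. Hence so is $G$.
\end{proof}

From now on, $U$ denotes any open subset as in Lemma~\ref{lem:G}\eqref{item:G-good}. We are free to replace it by a smaller dense $\sigma$-stable open subset.

\begin{rem}\label{rem:lines}
The non-empty fibers of $p|_E$ have dimension at least $r+1$, so $\dim p(E)\leq\delta+m-r-2$. If $m\leq r+1$, a general $r$-plane on $X$ therefore lies in no $(r+1)$-plane on $X$. Since the $r$-planes parametrized by a line of the Grassmannian sweep out an $(r+1)$-plane, $F$ is then not covered by lines.
\end{rem}

\subsection{Density of the endpoints of chains}
We first show that the two projections have no rational function in common.

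\begin{prop}\label{prop:invariants}
Assume that $k$ is algebraically closed. Then $p^*k(F)\cap p'^*k(F)=k$ inside $k(G)$.
\end{prop}
\begin{proof}
Suppose that $\varphi\circ p=\varphi'\circ p'$ for some $\varphi,\varphi'\in k(F)$ with $\varphi$ non-constant. Let $D\neq 0$ be the polar divisor of $\varphi$, and let $Z$ be its intersection with the divisor of zeros. Then $Z$ has codimension at least $2$, and $\varphi$ defines a morphism $F\setminus Z\to\P^1$.

Let $E_0$ be a component of $p^{-1}(Z)$ of codimension $1$ in $G$. Since $p$ is smooth outside $E\cup B$, we have $E_0\subset E\cup B$. By Lemma~\ref{lem:G}\eqref{item:G-codim}, $E_0$ is a component of $E$, and
\[
p'(E_0)=p(E_0)\subset Z.
\]
So $E_0$ does not meet the general fiber of $p'$. All other components of $p^{-1}(Z)$ have dimension at most $\delta+m-2$.

Choose a general point $\ell'\in F(k)$; in particular, $\varphi'$ is regular at $\ell'$. Let $\Phi$ be the closure of $U\cap p'^{-1}(\ell')$ in $G$. It is an irreducible projective variety of dimension $m\geq 1$, and by the previous paragraph $\Phi\cap p^{-1}(Z)$ has dimension at most $m-2$. Cutting $\Phi$ with $m-1$ general hyperplanes gives an irreducible complete curve $\Gamma\subset\Phi$ that meets $U$ and is disjoint from $p^{-1}(Z)$.

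Near $\Gamma$, both $\varphi\circ p$ and $\varphi'\circ p'$ are morphisms to $\P^1$, and they agree. So $\varphi$ takes the finite value $\varphi'(\ell')$ at every point of $p(\Gamma)$, and $p(\Gamma)\cap D=\emptyset$. On the other hand, $p$ is injective on $\Gamma\cap U$, because there $\Pi$ is the span of $\ell$ and $\ell'$. Thus $p(\Gamma)$ is a complete curve. This contradicts the ampleness of $D$ (Theorem~\ref{thm:DM}).
\end{proof}

\begin{prop}\label{prop:growth}
Let $k\subset\Omega$ be algebraically closed fields, and let $S\subset F_\Omega$ be an irreducible closed subvariety that dominates $F$. Then $W=U_\Omega\cap p^{-1}(S)$ is irreducible, and the closure $S^+$ of $p'(W)$ dominates $F$. If $S\neq F_\Omega$, then $\dim S^+>\dim S$.
\end{prop}
\begin{proof}
The morphism $W\to S$ is smooth of relative dimension $m$. Its generic fiber is a base change of the generic fiber of $p|_U$, which is geometrically integral. So $W$ is irreducible of dimension $\dim S+m$, and it dominates $G$. Hence $S^+$ dominates $F$.

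Assume that $\dim S^+\leq\dim S$, and let $w\in W(\Omega)$ be general. The kernel of $d(p'|_W)$ at $w$ has dimension at least $\dim W-\dim S^+\geq m$. It is contained in $\Ker d_wp'$, which has dimension exactly $m$. Thus
\[
\Ker d_wp'\subset T_wW.
\]
By the definition of $W$, we also have $\Ker d_wp\subset T_wW$.

Let $\mathcal D$ be the set of derivations of $k(G)$ that vanish on $p^*k(F)$ or on $p'^*k(F)$. We have just shown that all of them are tangent to $W$. By Lemma~\ref{lem:G}\eqref{item:G-irreducible}, the two subfields are algebraically closed in $k(G)$. In characteristic $0$, each is therefore the common kernel of the derivations that vanish on it. By Proposition~\ref{prop:invariants}, the common kernel of $\mathcal D$ is $k$. Lemma~\ref{lem:derivations} now shows that $W$ is dense in $G_\Omega$, so $S=F_\Omega$.
\end{proof}

We return to an arbitrary ground field $k$. For $j\geq 0$, define the variety of \defi{chains}
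\[
C_j=\left\{(w_0,\dots,w_j)\in U^{j+1}\ \middle|\ p(w_{i+1})=p'(w_i)\text{ for }0\leq i<j\right\}.
\]
The projection $C_{j+1}\to C_j$ is a base change of $p|_U$, and it has the section $w_{j+1}=\sigma(w_j)$. So it is smooth and surjective, with geometrically integral fibers. For a field $K\supset k$ and a point $w\in U(K)$, let $C_j(w)$ be the $K$-variety of chains with $w_0=w$. It is smooth and geometrically integral. Let
\[
e_j\colon C_j(w)\to F_K,\qquad(w_0,\dots,w_j)\mapsto p'(w_j)
\]
be the endpoint map.

\begin{cor}\label{cor:dominant}
There is a dense open subset $U^0\subset U$ such that $e_\delta\colon C_\delta(w)\to F_K$ is dominant for every field $K\supset k$ and every $w\in U^0(K)$.
\end{cor}
\begin{proof}
Let $\Omega$ be an algebraic closure of $\kbar(G)$, and let $w\in U(\Omega)$ be the geometric generic point. Let $S_j\subset F_\Omega$ be the closure of the image of $e_j$. The point $S_0=\{p'(w)\}$ dominates $F_{\kbar}$. The map $C_{j+1}(w)\to U_\Omega\cap p^{-1}(S_j)$ is a flat base change of the dominant map $C_j(w)\to S_j$, so it is dominant. Hence $S_{j+1}=S_j^+$. By Proposition~\ref{prop:growth}, the dimension of $S_j$ increases strictly until $S_j=F_\Omega$, after which $S_j$ is constant. So $S_\delta=F_\Omega$.

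It follows that the morphism $C_\delta\to U\times F$ given by $(w_0,p'(w_\delta))$ is dominant. Its image contains a dense open subset of $U\times F$, and we take $U^0$ to be the projection of this subset to $U$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:transfer}}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The inequality $m>\binom{c-1}{2}$ is equivalent to $s\geq\binom c2+2$. By Lemma~\ref{lem:pointed} with $b=c-1$, it therefore implies the hypothesis on the generic pointed intersection.

Now assume that hypothesis. Let $U^0$ be as in Corollary~\ref{cor:dominant}, and let $w\in U^0(K)$. We show by induction on $j$ that $C_j(w)$ is $K$-unirational, starting from $C_0(w)=\Spec K$. Let $K_j$ be the function field of $C_j(w)$, and let $w_j\in U(K_j)$ be the last entry of the generic chain. Since $U$ is $\sigma$-stable, we have
\[
\sigma(w_j)=(\ell,\ell',\Pi)\in U(K_j),\qquad\text{where }\ell=p'(w_j).
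\]
The generic fiber of $C_{j+1}(w)\to C_j(w)$ is $U\cap p^{-1}(\ell)$. By Lemma~\ref{lem:G}\eqref{item:G-fiber} and~\eqref{item:G-good}, it is a dense open subset of $Y_\ell$, and $(Y_\ell,\Pi)$ is good. So this fiber is $K_j$-unirational by property (b) of Section~\ref{sec:pointed}. Since $K_j$ embeds over $K$ in a purely transcendental extension of $K$, so does $K_{j+1}$. This completes the induction.

By Corollary~\ref{cor:dominant}, $C_\delta(w)$ dominates $F_K$. By flat base change, the last projection $C_{\delta+1}(w)\to U_K$ is also dominant. Thus $F_K$ and $G_K$ are $K$-unirational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over an algebraically closed field, $U^0$ has a rational point, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\subsection{Unirationality of $F_r(X)$ over certain fields}\label{sec:fields}
Theorem~\ref{thm:transfer} applies with $K=k$ whenever $G(k)$ is Zariski dense. We record three such cases.

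\begin{cor}\label{cor:fields}
Over a field $k$ of characteristic $0$, let $X$ be a general intersection of $c\geq 3$ quadrics in $\P^N$, and assume that $m>\binom{c-1}{2}$.
\begin{enumerate}
\item\label{item:local} If $k$ is a local field and $X$ contains an $(r+1)$-plane over $k$, then $F_r(X)$ is $k$-unirational.
\item\label{item:p-adic} If $k$ is a $p$-adic field and $m>c(2c-3)$, then $F_r(X)$ is $k$-unirational if and only if it has a $k$-point.
\item\label{item:function-field} If $k$ is the function field of a complex curve, then $F_r(X)$ is $k$-unirational.
\end{enumerate}
\end{cor}
\begin{proof}
The variety $G$ is smooth and geometrically integral. Over a local field, the implicit function theorem therefore shows that $G(k)$ is dense as soon as it is non-empty.

\eqref{item:local}: An $(r+1)$-plane on $X$ over $k$ gives a $k$-point of $E\subset G$.

\eqref{item:p-adic}: A proper $k$-unirational variety has a $k$-point. Conversely, let $\ell\in F(k)$. By \cite{Leep}, any $b$ quadratic forms in more than $2b(b+1)$ variables over a $p$-adic field have a non-trivial common zero. Since $s=m+c>2c(c-1)$, the scheme $Y_\ell$ has a $k$-point $\Pi$. Factoring $f_c|_\Pi$ as in the proof of Lemma~\ref{lem:G}\eqref{item:G-smooth} gives a $k$-point of $G$.

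\eqref{item:function-field}: By Theorem~\ref{thm:transfer}, $G_{\kbar}$ is unirational, hence rationally connected. Over the function field of a complex curve, a smooth projective rationally connected variety has a rational point \cite{GHS}, and its rational points are then dense \cite[Theorem IV.6.10]{Kollar}.
\end{proof}

\section{The index one case for three quadrics}\label{sec:index-one}

In this section, $k$ is a number field, $c=3$, and $N=3r+6$, so that $m=1$ and $s=4$. We keep the notation of Section~\ref{sec:chains}. For $(\ell,\ell',\Pi)\in U$, the reduction $Y_\ell$ is a smooth intersection of two quadrics in $\P^3$. It is not unirational, but Corollary~\ref{cor:dominant} still holds, and we combine it with the group law on $Y_\ell$. The use of two genus $1$ fibrations and of uniform torsion bounds to prove potential density goes back to \cite{BT,HarrisT}.

\begin{thm}[{\cite{Merel}}]\label{thm:Merel}
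For every $d\geq 1$, there is an integer $n\geq 1$ that kills the torsion subgroup of $A(K)$ for every number field $K$ of degree at most $d$ over $\Q$ and every elliptic curve $A$ over $K$.
\end{thm}

For $w=(\ell,\ell',\Pi)\in U$, let $A_w$ be the elliptic curve $Y_\ell$ with origin $\Pi$. Let $P_w\in A_w$ be the point determined by
\[
\O_{Y_\ell}(1)\cong\O_{Y_\ell}(3[\Pi]+[P_w]).
\]
The curves $A_w$ form an elliptic scheme over $U$, and the points $P_w$ form a section.

\begin{lem}\label{lem:non-torsion}
For every $n\geq 1$, the closed subset $T_n=\{w\in U\mid nP_w=0\}$ is not equal to $U$.
\end{lem}
\begin{proof}
Fix a $\kbar$-point $\ell$ of $p(U)$. The condition $nP_w=0$ says that $\O_{Y_\ell}(n)\cong\O_{Y_\ell}(4n[\Pi])$, and exactly $(4n)^2$ points $\Pi\in Y_\ell(\kbar)$ satisfy it. But $U\cap p^{-1}(\ell)$ is a dense open subset of $Y_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
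Part \eqref{item:three-unirational} follows from Theorem~\ref{thm:transfer}, applied to the residue field of a closed point of $U^0$. It implies part \eqref{item:three-density} for $N\geq 3r+7$. It remains to prove part \eqref{item:three-density} for $N=3r+6$.

By Noether normalization, there is an integer $d$ such that the closed points of $G$ of degree at most $d$ over $\Q$ are Zariski dense. Let $n$ be as in Theorem~\ref{thm:Merel}. Using Lemma~\ref{lem:non-torsion}, replace $U$ by $U\setminus(T_n\cup\sigma(T_n))$. Then $P_w$ has infinite order for every point $w$ of $U$ over a number field of degree at most $d$. Apply Corollary~\ref{cor:dominant} to this smaller $U$, and choose a closed point $w\in U^0$ whose residue field $K$ has degree at most $d$ over $\Q$.

We show by induction on $j$ that the $K$-points of $C_j(w)$ are dense. This is clear for $j=0$. Let $(w_0,\dots,w_j)$ be a $K$-point of $C_j(w)$. The fiber of $C_{j+1}(w)\to C_j(w)$ over it is a dense open subset of the elliptic curve $A_{\sigma(w_j)}$. This curve has the $K$-point $P_{\sigma(w_j)}$ of infinite order, so the $K$-points of the fiber are dense in it. Since $C_{j+1}(w)\to C_j(w)$ is open, the induction hypothesis shows that the $K$-points of $C_{j+1}(w)$ are dense.

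Finally, $e_\delta\colon C_\delta(w)\to F_K$ is dominant, so $F(K)$ is Zariski dense.
\end{proof}

\end{document}
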